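# A Fit-Free Test for Electron Channelling in Fe/Au Layered Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an inequality between the in-plane conductances of two spin valves that differ only in spacer thickness. Within Boltzmann theory it gives the best lower bound that these data allow on the spin dependence of specular reflection, and it needs no band structure or scattering rates. In particular, a magnetoconductance that grows with spacer thickness implies electron channelling. By contrast, the periodic-multilayer calculation used as evidence for channelling in Fe/Au (100) can be reproduced exactly with no reflection at all.

---

Two mechanisms can produce giant magnetoresistance (GMR) when the current flows in the plane of the layers. In the first, electrons acquire a spin-dependent drift in one ferromagnet and carry it to the next [1]. In the second, known as channelling, one spin is preferentially held in the spacer by reflections that preserve its drift [2–4]. Both raise the conductance of the parallel state, and the share assigned to each usually depends on a fitted model. Specular scattering at the outer surfaces of a sample [5] is a separate effect, to which we return below.

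Band-structure calculations favour channelling in Fe/Au (100) [3]. Dekadjevi *et al.* [6] found that the conductivity of (100) superlattices rises much faster with Au thickness than that of (111) superlattices. They reproduced this in the Hood–Falicov model [2], with reflection probabilities of 0.6 for minority and 0.3 for majority electrons, and concluded that channelling was necessary. Later work examined interface roughness [7] and compared Fe/Au spin valves with first-principles calculations [8–10]. Magnetic-field effects have also been proposed as probes of interface transmission [11].

The closest work to ours is that of Bailey *et al.* [12]. They showed that the channelling GMR of Co/Cu/Co can be isolated in the limit of rapid diffuse surface scattering, and compared first-principles Boltzmann calculations with *in situ* data. We know of no earlier bound on the reflection that holds uniformly over band structures and collision operators.

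In this letter we obtain such a bound. Take two identical ferromagnetic electrodes separated by a spacer of thickness $t$. Let $G_{\rm P}$ and $G_{\rm AP}$ be the sheet conductances in the parallel and antiparallel states, and let $\Delta G=G_{\rm P}-G_{\rm AP}$. We prove that $\Delta G\ge0$ and that, for any $t_1<t_2$,

$$
Q\equiv\frac{\sqrt{\Delta G(t_2)}-\sqrt{\Delta G(t_1)}}{\sqrt{G_{\rm AP}(t_1)}+\sqrt{G_{\rm AP}(t_2)}}\;\le\;\frac{\eta}{\sqrt{1-\eta^2}}\equiv\gamma. \tag{1}
$$

Here $\eta$ is the spin contrast of the reflection, defined in general by Eq. (11). If an electron of parallel momentum $k$ is reflected specularly with probability $R_\uparrow(k)$ or $R_\downarrow(k)$, and otherwise loses its drift before returning, then

$$
\eta=\max_k\frac{|R_\downarrow(k)-R_\uparrow(k)|}{1-R_\uparrow(k)R_\downarrow(k)}. \tag{2}
$$

A measured $Q>0$ therefore gives $\eta\ge Q/\sqrt{1+Q^2}$, and some state is reflected with at least this probability. The bound is optimal for every set of four conductances with $Q>0$. It allows anisotropic, multi-sheet Fermi surfaces, scattering-in terms, spin-flip scattering and any amount of current in the electrodes. The work is theoretical, and we report no new measurements.

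We first show why a periodic multilayer cannot supply such a test. Consider the infinite Hood–Falicov superlattice of Ref. [6], at fixed spin and parallel momentum. Let $T$ be the transmission probability of an interface, and $R$ and $R'$ the specular reflection probabilities on its Au and Fe sides, with $R+T<1$ and $R'+T<1$. Let $b$ be the probability of crossing an Fe layer unscattered, and let $\lambda=v_x\tau$ in the Fe, with the field along $x$. In suitable units the distribution in the Fe relaxes exponentially towards $\lambda$ and carries current with weight $v_x/|v_z|$.

In both magnetic states the solution is symmetric about the middle of every Fe layer [1,2]. The same distribution $g$ thus arrives on its two faces. The value $y$ launched into the Fe obeys $y=Tg+R'[by+\lambda(1-b)]$. Solving this, we find that the layer returns $pg+h$ to the Au and carries a current $2(I_0+hg)$, where

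$$
p=R+\frac{T^2b}{1-R'b},\qquad h=\frac{T\lambda(1-b)}{1-R'b},\qquad
I_0=\lambda^2\left[\ln\frac1b-\frac{(1-b)(1-R')}{1-R'b}\right]. \tag{3}
$$

Now replace the layer by one with perfectly transparent interfaces ($T=1$, $R=R'=0$), with $\tilde b=p$ and $\tilde\lambda=h/(1-p)$. It has the same $p$ and $h$, while

$$
\tilde I_0=h^2\chi(p),\qquad \chi(p)=\frac{p-1-\ln p}{(1-p)^2}=\int_0^1\frac{\nu\,d\nu}{1-\nu+p\nu}.
$$

We claim that $\tilde I_0\le I_0$. This is clear if $h=0$. Otherwise put $p_0=p-R$, so that $p_0\le p$ and $p_0\le b$. The integral shows that $\chi(p)$ decreases and $p\chi(p)$ increases with $p$. Since $1-b+b\ln b\ge0$,

$$
\frac{p_0I_0}{h^2}=b\chi(b)+\frac{R'b\,(1-b+b\ln b)}{(1-b)^2}\ge p_0\chi(p_0)\ge p_0\chi(p), \tag{4}
$$

which proves the claim. The remainder $I_0-\tilde I_0$, summed over states, is an ordinary parallel conductance, independent of Au thickness and of magnetic state.

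Every such superlattice therefore has a reflection-free counterpart, with the same Au, whose $G_{\rm P}$ and $G_{\rm AP}$ are identical at all Au thicknesses. The counterpart has different, momentum-dependent velocities and lifetimes in the magnetic layer, and we do not suggest that these describe real Fe. They must, however, be excluded by prior knowledge of that layer, because no precision in the superlattice conductivity can exclude them. A spin valve avoids the ambiguity, since a transmitted electron does not enter another copy of the spacer.

To derive Eq. (1) we drop both the free-electron and the relaxation-time approximations. We use the linearised Boltzmann equation for collinear moments, without Lorentz or spin Hall forces. We assume detailed balance, invariance of the spacer under reversal of momentum and under exchange of the spins, and a mirror plane normal to the current after averaging over disorder. Both (100) and (111) Au films have such planes.

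We place the electron states on a finite mesh with $v_z\ne0$, as is usual beyond the relaxation-time approximation [13]. No constant below depends on the mesh, so the inequalities survive its refinement. For a symmetric matrix we write $M[u]=u\cdot Mu$, and $M\le M'$ means $M[u]\le M'[u]$ for all $u$.

The distribution is odd under the mirror, so no charge accumulates and fully diffuse scattering returns nothing. Pair each state having $v_z>0$ with the mirror image of its momentum-reversed state, which has the same $v_x$ and opposite $v_z$. Let $g_\pm(z)$ be the distributions on the two sets of states, including both spins and multiplied by the square roots of the flux weights. Set $u=(g_++g_-)/\sqrt2$ and $w=(g_+-g_-)/\sqrt2$. In unit field, the equation in the spacer $|z|<t/2$ is

$$
\frac{du}{dz}=-C_-w,\qquad \frac{dw}{dz}=\xi-C_+u, \tag{5}
$$

and the current density is $\xi\cdot u$. The collision matrices $C_\pm$ are symmetric and positive definite, and $\xi$ is the weighted vector of $v_x/|v_z|$. The bulk solution is $u_\infty=C_+^{-1}\xi$, with conductivity $\sigma_0=C_+[u_\infty]$.

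An electrode may have any internal structure. We need only its linear response to the field and to the incident distribution,

$$
g_{\rm out}=r\,g_{\rm in}+h,\qquad I=I_0+h\cdot g_{\rm in}, \tag{6}
$$

where $I$ is the current within it. We impose three conditions. First, Onsager reciprocity holds: $r$ is symmetric and the same $h$ appears twice, as it did in Eq. (3). Second, the dissipation $I+\frac12(|g_{\rm in}|^2-|g_{\rm out}|^2)$ is never negative. Third, $\|r\|<1$, which requires only some diffuse scattering, however weak. Reversing the magnetisation exchanges the spin labels in $r$ and $h$. The matrix $r$ describes drift-preserving reflection, and $r=0$ means no channelling.

At either face, take $w=(g_{\rm in}-g_{\rm out})/\sqrt2$, directed out of the spacer. Equation (6) becomes

$$
w=Yu-f,\qquad I=I_*+f\cdot u,\qquad Y=(1-r)(1+r)^{-1}>0, \tag{7}
$$

with $f=\sqrt2(1+r)^{-1}h$ and $I_*=I_0-(1+r)^{-1}[h]$. The dissipation is $I+u\cdot w=I_*+Y[u]$. Since $u$ can take any value, $I_*\ge0$.

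The spacer can be solved exactly. Put $\kappa=(C_-^{1/2}C_+C_-^{1/2})^{1/2}$ and $u-u_\infty=C_-^{1/2}y$. Equation (5) gives $y''=\kappa^2y$ and $w=-C_-^{-1/2}y'$. At $z=t/2$, even solutions therefore satisfy $w=-E(u-u_\infty)$ and odd solutions satisfy $w=-O(u-u_\infty)$, where

$$
E(t)=C_-^{-1/2}\,\kappa\tanh\frac{\kappa t}{2}\,C_-^{-1/2},\qquad
O(t)=C_-^{-1/2}\,\kappa\coth\frac{\kappa t}{2}\,C_-^{-1/2}. \tag{8}
$$

Diagonalising $\kappa$ shows that

$$
0<E(t_1)\le E(t_2)<O(t_2)\le O(t_1),\qquad 2E(t)\le tC_+. \tag{9}
$$

Let $U=(u_{\rm L},u_{\rm R})$ be the values at the left and right faces, and define $Z$ by

$$
Z[U]=\tfrac12E[u_{\rm L}+u_{\rm R}]+\tfrac12O[u_{\rm L}-u_{\rm R}].
$$

Matching to Eq. (7) gives $(\mathcal Y+Z)U=S$, where $\mathcal Y={\rm diag}(Y_{\rm L},Y_{\rm R})$ and $S_{\rm L,R}=f_{\rm L,R}+Eu_\infty$. Integrating the second of Eqs. (5) gives the spacer current as $\sigma_0t+u_\infty\cdot E(u_{\rm L}+u_{\rm R}-2u_\infty)$. Adding the electrode currents, we obtain

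$$
G=G_0+(\mathcal Y+Z)^{-1}[S],\qquad
G_0=I_{*\rm L}+I_{*\rm R}+(tC_+-2E)[u_\infty]\ge0. \tag{10}
$$

We now split each vector into charge and spin parts, $u_{c,s}=(u_\uparrow\pm u_\downarrow)/\sqrt2$. Because the spacer is non-magnetic, $E$ and $O$ are block diagonal and $u_\infty$ has no spin part. For the electrode we write

$$
Y=\begin{pmatrix}Y_c&V\\V^{\mathsf T}&Y_s\end{pmatrix},\qquad
\eta=\left\|Y_c^{-1/2}\,V\,Y_s^{-1/2}\right\|<1. \tag{11}
$$

Thus $\eta=0$ exactly when $r$ is unchanged by exchanging the spins. For diagonal $r$ we have $Y_c=Y_s=(Y_\uparrow+Y_\downarrow)/2$ and $V=(Y_\uparrow-Y_\downarrow)/2$, which gives Eq. (2).

In the antiparallel state we refer the spin at each face to the local magnetisation. This reverses the spin part of $u_{\rm L}$, so its only effect in Eq. (10) is to interchange $E_s$ and $O_s$.

For identical electrodes, only $(u_{\rm L}+u_{\rm R})/\sqrt2$ is driven. Its source has charge part $X=\sqrt2(f_c+E_cu_\infty)$ and spin part $\varphi=\sqrt2f_s$. Note that $\varphi$ does not depend on $t$. Define

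$$
A=Y_c+E_c,\qquad \Gamma=V^{\mathsf T}A^{-1}V,\qquad \psi=\varphi-V^{\mathsf T}A^{-1}X.
$$

Eliminating the charge part gives

$$
\begin{aligned}
G_{\rm P}&=G_0+A^{-1}[X]+(Y_s+E_s-\Gamma)^{-1}[\psi],\\
G_{\rm AP}&=G_0+A^{-1}[X]+(Y_s+O_s-\Gamma)^{-1}[\psi].
\end{aligned} \tag{12}
$$

All terms are non-negative, and $E_s<O_s$ gives $\Delta G\ge0$.

If $\eta=0$, then $\Gamma=0$ and $\psi=\varphi$, and Eq. (9) shows that $\Delta G$ cannot increase with $t$. Such a decay is familiar in relaxation-time models with non-reflecting interfaces [1]. We see here that neither Fermi-surface anisotropy, small-angle scattering, spin flips nor spin-independent reflection can reverse it.

For $\eta>0$, both $\Gamma$ and $\psi$ depend on thickness. Label their values at $t_1$ and $t_2$ by 1 and 2, and set

$$
N=Y_s+E_s(t_1)-\Gamma_1,\qquad W=O_s(t_1)-E_s(t_1),\qquad D=\Gamma_1-\Gamma_2.
$$

Since $A_2\ge A_1\ge Y_c$, we have $0\le\Gamma_2\le\Gamma_1\le\eta^2Y_s$. Hence $N\ge(1-\eta^2)Y_s$, and

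$$
0\le D\le\Gamma_1\le\gamma^2N. \tag{13}
$$

By Eq. (9), replacing $E_s(t_2)$ and $O_s(t_2)$ in Eq. (12) by their values at $t_1$ can only raise $\Delta G(t_2)$. Therefore

$$
\begin{aligned}
\Delta G(t_1)&=M_1[\psi_1],& M_1&=N^{-1}-(N+W)^{-1},\\
\Delta G(t_2)&\le M_2[\psi_2],& M_2&=(N+D)^{-1}-(N+D+W)^{-1}.
\end{aligned}
$$

Multiplication verifies that $M_1^{-1}=N+NW^{-1}N$. The same formula holds for $M_2^{-1}$ with $N+D$ in place of $N$.

If $\psi_2=0$ there is nothing to prove. Otherwise define

$$
q=\frac{M_2\psi_2}{\sqrt{M_2[\psi_2]}},\qquad j=W^{-1}(N+D)q,\qquad v=-(N+W)^{-1}Dq.
$$

Then

$$
q\cdot\psi_2\ge\sqrt{\Delta G(t_2)},\qquad (N+D)[q]+W[j]=M_2^{-1}[q]=1. \tag{14}
$$

The choice of $v$ gives $Nq-Wj=(N+W)v$, or equivalently $N(q-v)=W(j+v)$. Consequently

$$
M_1^{-1}[q-v]=N[q-v]+W[j+v]=N[q]+W[j]-(N+W)[v]\le1. \tag{15}
$$

Equation (13) implies $D^{1/2}(N+W)^{-1}D^{1/2}\le\gamma^2$, and hence $(N+W)[v]\le\gamma^2D[q]$. Using Eqs. (13) and (14),

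$$
\Gamma_2[q]\le\Gamma_1[q]+(N+W)[v]\le\gamma^2(N+D)[q]\le\gamma^2. \tag{16}
$$

Because $\varphi$ is common to the two samples,

$$
q\cdot\psi_2=(q-v)\cdot\psi_1+\left\{v\cdot\psi_1+Vq\cdot A_1^{-1}X_1\right\}-Vq\cdot A_2^{-1}X_2. \tag{17}
$$

We apply the Cauchy–Schwarz inequality to each of the three terms. By Eq. (15), the first is at most $\sqrt{\Delta G(t_1)}$. By Eqs. (16) and (12), the term in braces is at most

$$
\sqrt{(N+W)[v]+\Gamma_1[q]}\;\sqrt{(N+W)^{-1}[\psi_1]+A_1^{-1}[X_1]}\le\gamma\sqrt{G_{\rm AP}(t_1)}.
$$

The last is at most $\sqrt{\Gamma_2[q]\,A_2^{-1}[X_2]}\le\gamma\sqrt{G_{\rm AP}(t_2)}$. Together with Eq. (14), this proves Eq. (1).

To see that the bound is optimal, prescribe any positive $G_{\rm AP}(t_1)$ and $G_{\rm AP}(t_2)$, and any $\Delta G(t_2)>\Delta G(t_1)\ge0$. Choose $\eta$ so that $\gamma=Q$. Take one mirror-odd channel per spin, with $I_*=0$ and $Y_{\uparrow,\downarrow}=(1\pm\eta)/2$. Both reflection probabilities then lie between 0 and 1.

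Let $C_+=C_-=\epsilon\to0$. Then $E\to0$, $O\to\infty$ and $G_0\to0$, and Eq. (12) tends to

$$
G_{\rm AP}=2X^2,\qquad \Delta G=\frac{2(\varphi-\eta X)^2}{1-\eta^2},\qquad X=\sqrt2f_c+\frac{\xi t}{\sqrt2}.
$$

Choose $f_c$, $\xi$ and $\varphi$ so that

$$
X_1=-\sqrt{G_{\rm AP}(t_1)/2},\qquad X_2=\sqrt{G_{\rm AP}(t_2)/2},\qquad
\varphi=\eta X_1-\sqrt{(1-\eta^2)\Delta G(t_1)/2}.
$$

A negative $f_c$ is admissible; it occurs when hole-like electrode states are matched to electron-like spacer states. All four prescribed values are recovered in the limit. No continuous function of these four conductances can therefore give a larger lower bound on $\eta$.

Real spin valves often have unequal electrodes, and a weaker test then remains. Let $\eta$ be the larger of the two contrasts. Let $\bar G$ be the mean saturated conductance of two symmetric control samples, one made with each electrode, at spacer thickness $t_1\le t_2$. Then

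$$
\sqrt{|\Delta G(t_2)|}\le\gamma\sqrt{G_{\rm AP}(t_2)}+\sqrt{(1+\gamma^2)\,\bar G}. \tag{18}
$$

Thus $|\Delta G(t_2)|>\bar G$ implies spin-dependent reflection, however different the electrodes are. The controls need not have an antiparallel state.

To prove Eq. (18), eliminate the charge parts at both faces in Eq. (10). With $A$, $V$, $X$, $\varphi$, $\Gamma$ and $\psi$ now referring to the pair of faces, each magnetic state has

$$
G=G_0+A^{-1}[X]+\mathcal N^{-1}[\psi],\qquad \mathcal N=\mathcal Y_s+Z_s-\Gamma.
$$

Only $Z_s$ depends on the state, so $|\Delta G|$ is at most the larger of the two values of $\mathcal N^{-1}[\psi]$. As before, $\Gamma\le\eta^2\mathcal Y_s$ and $\Gamma\le\gamma^2\mathcal N$. The triangle inequality then gives

$$
\sqrt{\mathcal N^{-1}[\psi]}\le\gamma\sqrt{A^{-1}[X]}+\sqrt{\mathcal N^{-1}[\varphi]},
$$

and $A^{-1}[X]\le G_{\rm AP}(t_2)$. In either state, Eq. (9) gives $Z_s\ge{\rm diag}(E_s(t_1),E_s(t_1))$. Hence

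$$
\mathcal N^{-1}[\varphi]\le(1+\gamma^2)\sum_{i={\rm L,R}}\big(Y_{s,i}+E_s(t_1)\big)^{-1}[f_{s,i}].
$$

Finally, apply $M^{-1}[S]=\max_U(2S\cdot U-M[U])$ to Eq. (10) for each control, restricting $U$ to equal, pure spin vectors at the two faces. This shows that each term in the sum is at most half the conductance of the corresponding control, and Eq. (18) follows.

We next ask whether channelling, when present, will be detected. For identical electrodes, let $\Delta G^{(0)}$ be the magnetoconductance with $f=0$. Let $G_{\rm F}=G_{\rm P}(t\to0)=2I_*+2Y^{-1}[f]$ be the conductance due to the electrodes. As a quadratic form in the source $(X,\varphi)$, $\Delta G$ lies between $0$ and $Y^{-1}$. The triangle inequality therefore gives

$$
\left|\sqrt{\Delta G(t)}-\sqrt{\Delta G^{(0)}(t)}\right|\le\sqrt{G_{\rm F}}. \tag{19}
$$

Now divide all collision rates in the spacer by $\Lambda$ and multiply $t_2$ by $\Lambda$. By Eq. (8), $E(t_2)$ and $O(t_2)$ are unchanged, while $u_\infty$ is multiplied by $\Lambda$. Thus $\Delta G^{(0)}(t_2)$ grows as $\Lambda^2$. At fixed $t_1$, on the other hand, $\Delta G^{(0)}(t_1)\le2E[u_\infty]\le\sigma_0t_1$ grows at most as $\Lambda$. Whenever $\Delta G^{(0)}$ is not identically zero, a sufficiently clean spacer therefore gives $Q>0$, whatever current the electrodes carry.

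For free electrons with mean free path $\ell$ and constant reflection probabilities, Eq. (12) reduces to

$$
\Delta G^{(0)}=\frac34\sigma_0\ell\,(R_\downarrow-R_\uparrow)^2\int_0^1
\frac{\mu(1-\mu^2)\,\beta(1-\beta)^2\,d\mu}{(1-R_\uparrow\beta)(1-R_\downarrow\beta)(1-R_\uparrow R_\downarrow\beta^2)}, \tag{20}
$$

where $\beta=e^{-t/\ell\mu}$. This also follows from Lucas's formula for a film with unequal surfaces [14]. It is positive whenever $R_\uparrow\ne R_\downarrow$.

The parameters of Ref. [6] are $R_\downarrow=0.6$, $R_\uparrow=0.3$ and $\sigma_0=0.88\ (\mu\Omega\,{\rm cm})^{-1}$. With the free-electron density of Au they give $\ell=740$ Å and a prefactor of 0.44 S in Eq. (20).

At $t=10$ Å we use $1-\beta\le t/\ell\mu$ and bound the denominator below by its value at $\beta=1$, which exceeds 0.229. The integral is then less than $(t/\ell)^2\,{\rm E}_1(t/\ell)/0.229$, where ${\rm E}_n$ is the exponential integral and ${\rm E}_1(1/74)=3.74$. Hence $\Delta G^{(0)}<1.4$ mS.

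At $t=370$ Å we bound the reciprocal of the denominator below by $1+0.9\beta$. With $\Phi={\rm E}_3-{\rm E}_5$, the integral exceeds

$$
\Phi(\tfrac12)-1.1\,\Phi(1)-0.8\,\Phi(\tfrac32)+0.9\,\Phi(2)>0.040,
$$

the four values of $\Phi$ being 0.0906, 0.0392, 0.0182 and 0.0088. Hence $\Delta G^{(0)}>17$ mS, which is more than 0.5% of $\sigma_0t$.

Neglecting the Fe current, the fit of Ref. [6] thus predicts a more than twelvefold rise in a quantity that cannot rise without channelling. By Eq. (19), a rise survives the least favourable Fe current if $G_{\rm F}<2$ mS, and cleaner Au relaxes this condition. Inserted into Eq. (1) with $G_{\rm AP}\le\sigma_0t$, the estimates without Fe current guarantee only $\eta>0.04$, against an actual value of 0.37. For these parameters the test is better at establishing channelling than at measuring its strength.

Three experimental conditions matter. First, the electrodes and the bulk scattering in the spacer must be the same at both thicknesses. Structural measurements like those of Ref. [6] bear on this, and would have to be extended to the thicker spacer. Second, Eq. (1) needs true antiparallel states, and layers in which quantum-well interference is negligible, which may call for a larger $t_1$ than in our example. Third, $r$ describes the whole electrode, so attributing it to the Fe/Au interface requires diffuse outer surfaces. Fits to epitaxial Fe/Au structures indicate that the Fe/GaAs, Fe/vacuum and Au/vacuum boundaries are diffuse [8,9].

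In conclusion, the superlattice evidence for channelling in Fe/Au (100) necessarily relies on a model of the Fe layer, and we neither confirm nor refute channelling in those samples. Equation (1) removes that reliance. Four sheet conductances, measured on two spin valves, can establish spin-dependent channelling and give the strongest lower bound on it that those measurements permit.

---

[1] R. E. Camley and J. Barnaś, Phys. Rev. Lett. **63**, 664 (1989); A. Barthélémy and A. Fert, Phys. Rev. B **43**, 13124 (1991).

[2] R. Q. Hood and L. M. Falicov, Phys. Rev. B **46**, 8287 (1992).

[3] M. D. Stiles, J. Appl. Phys. **79**, 5805 (1996).

[4] W. H. Butler, X.-G. Zhang, D. M. C. Nicholson, T. C. Schulthess and J. M. MacLaren, Phys. Rev. Lett. **76**, 3216 (1996).

[5] H. J. M. Swagten *et al.*, Phys. Rev. B **53**, 9108 (1996); W. F. Egelhoff, Jr. *et al.*, IEEE Trans. Magn. **33**, 3580 (1997).

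[6] D. T. Dekadjevi, P. A. Ryan, B. J. Hickey, B. D. Fulthorpe and B. K. Tanner, arXiv:cond-mat/0005384; Phys. Rev. Lett. **86**, 5787 (2001). Numerical values are taken from the arXiv version.

[7] A. Cole, B. J. Hickey, T. P. A. Hase, J. D. R. Buchanan and B. K. Tanner, J. Phys.: Condens. Matter **16**, 1197 (2004).

[8] A. Enders *et al.*, J. Appl. Phys. **89**, 7110 (2001).

[9] T. L. Monchesky, A. Enders, R. Urban, K. Myrtle, B. Heinrich, X.-G. Zhang, W. H. Butler and J. Kirschner, Phys. Rev. B **71**, 214440 (2005).

[10] P. Weinberger, J. Zabloudil, R. H. Hammerling, L. Szunyogh, T. L. Monchesky and B. Heinrich, Phys. Rev. B **67**, 054404 (2003).

[11] L. V. Dekhtyaruk, Yu. A. Kolesnichenko and V. G. Peschansky, arXiv:1006.1499.

[12] W. E. Bailey, S. E. Russek, X.-G. Zhang and W. H. Butler, Phys. Rev. B **72**, 012409 (2005).

[13] D. R. Penn and M. D. Stiles, Phys. Rev. B **59**, 13338 (1999).

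[14] M. S. P. Lucas, J. Appl. Phys. **36**, 1632 (1965).
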